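\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}\def\ZZ{{\mathbb Z}}\def\TT{{\mathbb T}}
\def\cB{{\mathcal B}}\def\cE{{\mathcal E}}\def\cG{{\mathcal G}}\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}\def\cU{{\mathcal U}}\def\cV{{\mathcal V}}
\def\Diff{\operatorname{Diff}}\def\Fix{\operatorname{Fix}}
\def\Id{\operatorname{Id}}\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}\def\conorm{\mathbf m}

\title{The $C^1$-Closure of the Time-One Maps of Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palis proved that a $C^1$-generic diffeomorphism is not the time-one map of a flow. Bonatti, Crovisier, Vago and Wilkinson showed that time-one maps are nevertheless dense in some open sets in dimensions $1$ and $2$, and asked whether this can happen in higher dimension.

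We show that it happens on every closed $3$-manifold, and on no closed manifold of dimension at least $5$. In dimension $4$ the answer depends on the manifold: it happens on $S^1\times S^3$, but not on $S^4$ or $\CC P^2$. The examples also answer a question of the same authors on centralizers.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $d$, and let $\Diff^1(M)$ be the group of its $C^1$-diffeomorphisms, with the $C^1$-topology. How many of them come from flows?

Palis~\cite{Pa} proved that the time-one maps form a meagre set. Bonatti, Crovisier and Wilkinson~\cite{BCW} proved much more: a generic diffeomorphism commutes only with its own powers. These results do not say whether being a time-one map can be excluded on an \emph{open} and dense set.

In low dimension it cannot. Bonatti, Crovisier, Vago and Wilkinson~\cite{BCVW} found, on the circle and on every closed surface, open sets of Morse--Smale diffeomorphisms in which time-one maps of smooth vector fields are dense. Their construction needs the sinks and sources to be conformal, which is not an open condition when $d\geq 3$. They left the following problem.

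\begin{question}[Bonatti, Crovisier, Vago, Wilkinson]
Assume $d\geq 3$. Does the closure in $\Diff^1(M)$ of the set of time-one maps have empty interior?
\end{question}

A non-conformal sink carries a strong stable foliation on its basin, and a non-conformal source carries a strong unstable one. A flow has to preserve both. We show that this is a robust obstruction after a small perturbation if the two foliations fail to be transverse somewhere, and that this failure cannot be avoided when $d\geq5$. In dimensions $3$ and $4$ we build systems where the foliations are transverse everywhere, and we show that all nearby diffeomorphisms are limits of time-one maps.

\subsection{Statement of results}
Let $\cE(M)$ be the set of time-one maps of $C^\infty$ vector fields. Let $\cE^*(M)$ be the set of $f\in\Diff^1(M)$ such that some iterate $f^k$, $k\geq1$, is the time-one map of a continuous flow $(\varphi^t)$ with each $\varphi^t$ Lipschitz. The set of time-one maps of $C^1$-flows lies between these two sets.

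\begin{theorem}\label{t.high}
Assume that $d\geq 5$, or that $d=4$ and $M$ carries no continuous field of $2$-planes. Then $\cE^*(M)$ is nowhere dense in $\Diff^1(M)$.
\end{theorem}

The second case includes $S^4$ and $\CC P^2$. Indeed, on a simply connected $4$-manifold, the Euler classes $e,e'$ of a plane field and of its complement satisfy $e\cdot e'=\chi(M)$ and $e^2+e'^2=p_1(M)$, and these equations have no solution on those two manifolds.

\begin{theorem}\label{t.three}
On every closed $3$-manifold $M$ there is a non-empty $C^1$-open set of Morse--Smale diffeomorphisms in which $\cE(M)$ is dense.
\end{theorem}

\begin{theorem}\label{t.four}
On $M=S^1\times S^3$ there is a non-empty $C^1$-open set of diffeomorphisms in which $\cE(M)$ is dense.
\end{theorem}

Thus time-one maps are nowhere dense on all closed manifolds of dimension $d$ if and only if $d\geq 5$. The only manifolds on which we do not decide the question are the $4$-manifolds with a plane field, other than $S^1\times S^3$.

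\subsection{An application to centralizers}
Let $\cO_\epsilon$ be the set of $g\in\Diff^1(M)$ such that, for every $h\in\Diff^1(M)$ commuting with $g$, some $h\circ g^n$, $n\in\ZZ$, is $\epsilon$-close to the identity in the $C^0$-distance. The locally dense large centralizers built in~\cite{BCVW} for $d\geq3$ come from small periodic islands of wild diffeomorphisms. It is asked there whether, for $d\geq 3$, every $\cO_\epsilon$ contains an open and dense set.

\begin{corollary}\label{c.central}
If $M$ is a closed $3$-manifold or $S^1\times S^3$, then for small $\epsilon>0$ the set $\cO_\epsilon$ contains no open and dense subset of $\Diff^1(M)$.
\end{corollary}

\subsection{Statement of the main conjugacy proposition}
Write $g\sim g'$ if the conjugacy classes of $g$ and $g'$ in $\Diff^1(M)$ have the same closure. Since $\Diff^1(M)$ is a topological group in which smooth diffeomorphisms are dense, $\overline{\cE(M)}$ is invariant under conjugacy. Hence
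\begin{equation}\label{e.saturated}
g\in\overline{\cE(M)}\text{ and }g\sim g'\quad\Longrightarrow\quad g'\in\overline{\cE(M)}.
\end{equation}
We denote by $\|\cdot\|_1$ the $C^1$-norm, and by $g_*Y$ the push-forward of a vector field $Y$.

\begin{definition}
A $C^1$ vector field $Y$ is \emph{forward bounded} for $g$ if there is $C>0$ such that
$$\|g^n_*(\beta Y)\|_1\leq C\|\beta\|_1\quad\text{for all $n\geq0$ and all $C^1$ functions $\beta$.}$$
It is \emph{backward bounded} if it is forward bounded for $g^{-1}$. We say that $g$ is \emph{flexible} at $q$ if the values at $q$ of the fields of these two kinds span $T_qM$.
\end{definition}

Both kinds of fields are stable under multiplication by $C^1$ functions. The set of points where $g$ is flexible is open and $g$-invariant.

\begin{proposition}[Main conjugacy proposition]\label{p.main}
Let $F\subset M$ be finite, and let $\cG$ be the set of $C^\infty$ diffeomorphisms that lie in a given $C^1$-open set and have given germs along $F$. Assume that every $g\in\cG$ fixes the points of $F$, has chain recurrent set $F$, and is flexible on $M\setminus F$. If $(g_t)_{t\in[0,1]}$ is a $C^1$-continuous path in $\cG$ that is constant on a neighbourhood of $F$, then $g_0\sim g_1$.
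\end{proposition}

The proof cuts an isotopy into short pieces and puts them in different fundamental domains, so that their $C^1$-sizes do not add up. This device is used in~\cite{BCVW} to cancel the Mather invariant. It also appears, together with a control of strong invariant manifolds, in Gourmelon's isotopic Franks lemma~\cite{Go}. Closures of $C^1$-conjugacy classes were studied in dimension one by Farinelli~\cite{Fa} and by Bonatti and Guelman~\cite{BG}.

\subsection{Structure of the paper}
Theorem~\ref{t.high} is proved in Section~\ref{s.high}, which is independent of the rest. Proposition~\ref{p.main} is proved in Section~\ref{s.main}. Section~\ref{s.examples} contains the proofs of Theorems~\ref{t.three} and~\ref{t.four} and of Corollary~\ref{c.central}.

An open set $V$ is \emph{wandering} for $g$ if its iterates are pairwise disjoint. A point that is not chain recurrent for $g$ has a neighbourhood that is wandering for all diffeomorphisms close to $g$. We write $\conorm(L)=\|L^{-1}\|^{-1}$ for a linear isomorphism $L$.

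\section{Proof of nowhere density}\label{s.high}

\begin{proof}[Idea of the proof]
Consider the ways of choosing $n$ strong stable leaves and $m$ strong unstable leaves so that each of the former meets each of the latter. If the two foliations are not transverse, every meeting is a constraint. For suitable $n,m$, and after a small perturbation, the space of solutions has a compact isolated piece that persists under all further small perturbations. A flow cannot move a solution out of this piece, whereas the diffeomorphism does.
\end{proof}

\subsection{Preliminaries}
Say that $f$ is \emph{prepared} if it is a $C^\infty$ Morse--Smale diffeomorphism and if, at each periodic sink or source, the return map is linear in a chart and has simple eigenvalues, whose moduli are distinct except for complex conjugate pairs. Prepared diffeomorphisms are dense among Morse--Smale diffeomorphisms.

Let $f$ be prepared, and let $q$ lie in the basin of a sink and in the basin of a source. Let $V$ be a small ball around $q$, with closure in both basins, which is wandering for all diffeomorphisms close to $f$. Choose a strong stable space at the sink, of dimension $0<a<d$. It corresponds to the eigenvalues of modulus less than $\rho^\ell$, where $\ell$ is the period and $\rho^\ell$ lies in a gap between the moduli.

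By the strong stable manifold theorem~\cite[\S5]{HPS}, each $g$ close to $f$ has a continuous map $\pi^s_g\colon V\to\RR^{d-a}$ such that:
\begin{itemize}
\item[(P1)] $\pi^s_g(p)=\pi^s_g(p')$ if and only if $\dist(g^np,g^np')=O(\rho^n)$ as $n\to+\infty$;
\item[(P2)] $\pi^s_f$ is a smooth submersion, and $\pi^s_g\to\pi^s_f$ uniformly as $g\to f$.
\end{itemize}
Indeed, near the sink the classes of the relation in (P1) form a continuous foliation by graphs over the strong stable space, whose slopes tend to $0$ as $g\to f$. One projects along these graphs to the complementary invariant space, and composes with a fixed iterate of $g$. In the same way, a strong unstable space of dimension $0<b<d$ at the source gives maps $\pi^u_g\colon V\to\RR^{d-b}$.

\begin{lemma}\label{l.realize}
Let $\pi$ be a smooth map that is $C^1$-close to $\pi^s_f$ and equal to it outside a small ball around $q$. Then some prepared $g$, close to $f$, has $\pi^s_g=\pi$ and $\pi^u_g=\pi^u_f$.
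\end{lemma}

\begin{proof}
Take coordinates in which $\pi^s_f$ is linear, and a linear right inverse $\sigma$ of it. Then $h=\Id+\sigma\circ(\pi-\pi^s_f)$ is close to the identity, is supported in $V$, and satisfies $\pi^s_f\circ h=\pi$. Put $g=f\circ h$. On $V$ we have $g^n=f^n\circ h$ and $g^{-n}=f^{-n}$ for all $n\geq 1$.
\end{proof}

\subsection{Rigid configurations}
For $n,m\geq1$, define on $V^{nm}\times(\RR^{d-a})^n\times(\RR^{d-b})^m$ the map
$$\Phi_g\bigl((p_{ij}),(\xi_i),(\eta_j)\bigr)=\bigl(\pi^s_g(p_{ij})-\xi_i,\ \pi^u_g(p_{ij})-\eta_j\bigr)_{1\leq i\leq n,\ 1\leq j\leq m}.$$

\begin{definition}
A prepared $f$ has a \emph{rigid configuration} if, for some $n,m$, there is a compact ball $\cB$ in the domain of $\Phi_f$ such that $\Phi_f$ has no zero on $\partial\cB$, and has a zero in $\cB$ at which it is a submersion.
\end{definition}

\begin{lemma}\label{l.rigid}
If $f$ has a rigid configuration, then $f\notin\overline{\cE^*(M)}$.
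\end{lemma}

\begin{proof}
Let $g$ be close to $f$. By (P2), $\Phi_g$ has no zero on $\partial\cB$. By Brouwer's theorem, applied on a small disc that $\Phi_f$ maps diffeomorphically onto a neighbourhood of $0$, it has a zero $((p_{ij}),(\xi_i),(\eta_j))$ in $\cB$.

Assume that $g^k=\varphi^1$ for a continuous flow of Lipschitz maps. Each $\varphi^t$ commutes with $g^k$, so it preserves the relation in (P1) and its unstable analogue. Therefore
$$t\mapsto\bigl((\varphi^tp_{ij}),\ (\pi^s_g(\varphi^tp_{i1})),\ (\pi^u_g(\varphi^tp_{1j}))\bigr)$$
is a continuous path of zeros of $\Phi_g$, as long as all $\varphi^tp_{ij}$ lie in $V$. This path cannot cross $\partial\cB$, so it is defined and stays in $\cB$ for all $t\geq0$. Thus $g^k(p_{11})\in V$, which is impossible since $V$ is wandering.
\end{proof}

\begin{proposition}\label{p.create}
A prepared $f$ is a limit of diffeomorphisms having a rigid configuration in each of the following cases:
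\begin{itemize}
\item[(i)] $d-a-b\in\{1,2\}$;
\item[(ii)] $d=4$, $a=b=2$, and $\ker D\pi^s_f(q)\cap\ker D\pi^u_f(q)\neq\{0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Take coordinates near $q$ in which $\pi^u$ is linear. By Lemma~\ref{l.realize} we may assume that $\pi^s$ is affine near $q$, and that the two kernels meet in $\{0\}$ in case (i) and in a line in case (ii). After affine changes of coordinates, we have on a smaller ball
$$\pi^s(x,y,z,t)=(y,z),\qquad \pi^u(x,y,z,t)=(x,z),\qquad z\in\RR^c.$$
In case (i), $x\in\RR^a$, $y\in\RR^b$, $c=d-a-b$, and there is no coordinate $t$. In case (ii), $c=1$ and $x,y,t\in\RR$.

Choose distinct small vectors $x^0_1,\dots,x^0_m$ and distinct small vectors $y^0_1,\dots,y^0_n$. Put $p^0_{ij}=(x^0_j,y^0_i,0,0)$. These points define a zero of $\Phi$. Using Lemma~\ref{l.realize} again, we arrange that near each $p^0_{ij}$
$$\pi^s=\bigl(y,\ z+S_{ij}(x-x^0_j,\,y-y^0_i,\,z)+\epsilon_{ij}(t^2-r^2)\bigr).$$
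Here the $S_{ij}$ are small linear maps to $\RR^c$. The last term is present only in case (ii), with $\epsilon_{ij}=\pm1$ and $r>0$. This change is $C^1$-small if it is cut off in small balls and if $r$ is then taken small enough.

Let $\cB$ be a small ball around the zero above, independent of $r$, on which these formulas apply. Write $\xi_i=(y^0_i+y_i,\zeta_i)$ and $\eta_j=(x^0_j+x_j,z_j)$, and put
$$\ell_{ij}=\zeta_i-z_j-S_{ij}(x_j,y_i,z_j)\in\RR^c.$$
The zeros of $\Phi$ in $\cB$ are given by $p_{ij}=(x^0_j+x_j,\,y^0_i+y_i,\,z_j,\,t_{ij})$ together with
\begin{equation}\label{e.reduced}
\ell_{ij}=0\ \text{ in case (i)},\qquad \ell_{ij}=\epsilon_{ij}(t_{ij}^2-r^2)\ \text{ in case (ii)}.
\end{equation}

Call \emph{unknowns of row $i$} the coordinates of $(y_i,\zeta_i)$, and \emph{unknowns of column $j$} those of $(x_j,z_j)$. A \emph{matching} assigns injectively to each unknown a scalar component of some $\ell_{ij}$ in its own row or column. We claim that, for generic small $S_{ij}$, the components used by a matching form a basis of the linear forms in the unknowns. To see this, first let each $\ell_{ij}$ be an arbitrary linear map of the unknowns of row $i$ and column $j$. The determinant in question is a polynomial in the coefficients. It is not the zero polynomial, since each used component can be taken equal to its own unknown. Its vanishing for our particular $\ell_{ij}$ is not affected by multiplying each $\ell_{ij}$ by an invertible $c\times c$ matrix, provided the matching uses all or none of the components of each $\ell_{ij}$. These multiples fill an open set of coefficients as the $S_{ij}$ vary. This proves the claim for such matchings, which are the only ones we use.

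\smallskip
\emph{Case (i).} Take $m=2(d-a)/c$ and $n=2(d-b)/c$. Each row and each column has twice as many scalar equations as unknowns. If $c=2$, give one component of $\ell_{ij}$ to row $i$ and the other to column $j$. If $c=1$, then $n$ and $m$ are even; give $\ell_{ij}$ to row $i$ when $i+j$ is even, and to column $j$ otherwise. This is a matching that uses every equation. So \eqref{e.reduced} is an invertible linear system, and the centre of $\cB$ is a non-degenerate zero of $\Phi$ and the only one in $\cB$.

\smallskip
\emph{Case (ii).} Take $n=m=5$, so that there are $25$ forms in $20$ unknowns. Give $\ell_{ij}$ to row $i$ if $j-i\equiv1,2$ and to column $j$ if $j-i\equiv 3,4 \pmod 5$. By permuting the columns, we get a matching that omits any prescribed form. Hence, for generic $S_{ij}$, any $24$ of the forms span all linear forms. So there is a relation $\sum\lambda_{ij}\ell_{ij}=0$ with all $\lambda_{ij}\neq0$. Let $\epsilon_{ij}$ be the sign of $\lambda_{ij}$. Every solution of \eqref{e.reduced} then satisfies
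$$\sum|\lambda_{ij}|\,t_{ij}^2=r^2\sum|\lambda_{ij}|.$$
Thus $t_{ij}=O(r)$, and the unknowns are $O(r^2)$. For small $r$ there is no zero on $\partial\cB$. On the other hand, we get a zero by taking all unknowns equal to $0$ and all $t_{ij}=r$. At the corresponding points $p_{ij}$ the map $(\pi^s,\pi^u)$ is a local diffeomorphism, so $\Phi$ is a submersion at this zero.
\end{proof}

\subsection{Proof of Theorem~\ref{t.high}}
We use the following theorem of Crovisier~\cite{Cr}: \emph{the Morse--Smale diffeomorphisms and the diffeomorphisms with a transverse homoclinic point form two open sets whose union is dense in $\Diff^1(M)$.}

No $g\in\cE^*(M)$ has a transverse homoclinic point. This is well known, and we recall why. Let $g^k=\varphi^1$, and let $x$ be a transverse homoclinic point of a hyperbolic periodic point $p$. The flow fixes $p$, because $p$ is isolated among the fixed points of an iterate of $g^k$. For small $t$, the whole $g^k$-orbit of $\varphi^tx$ stays close to that of $x$. The closure of the latter is a hyperbolic set, so $\varphi^tx=x$. Then $g^kx=x$, which is absurd.

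Now let $d\geq4$, and assume that $\cE^*(M)$ is dense in a non-empty open set $\cU$. Then $\cU$ contains a prepared $f$. By Lemma~\ref{l.rigid} and Proposition~\ref{p.create}, neither (i) nor (ii) occurs for any prepared diffeomorphism in $\cU$. Let $\Omega$ be the open, dense and invariant set of points that lie in the basin of a sink and in the basin of a source of $f$.

Take $q\in\Omega$. Let $a_0,b\in\{1,2\}$ be the smallest strong dimensions at its sink and at its source. If $a_0+b<d$, let $a$ be the largest strong stable dimension with $a+b<d$. Strong dimensions increase by steps of at most $2$, so (i) holds, a contradiction. Hence $d=4$ and $a_0=b=2$. This proves the theorem for $d\geq5$.

For $d=4$, we obtain invariant strong stable and strong unstable plane fields $E^s,E^u$ on $\Omega$. They are transverse, since (ii) is excluded. We show that $E^s\oplus E^u$ is dominated, by Ma\~n\'e's classical argument~\cite{Ma}.

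By Franks' lemma~\cite{Fr}, there is $\epsilon>0$ such that any $\epsilon$-perturbation of $Df$ along a finite orbit segment in $\Omega$ is realized by a smooth $g\in\cU$, equal to $f$ on the segment and outside an arbitrarily small neighbourhood of it. Such a $g$ is prepared. It has the same $E^u$ as $f$ at the start of the segment, and the same $E^s$ at its end. So no such perturbation sends a non-zero vector of $E^u$ into $E^s$. In particular, the angle between $E^s$ and $E^u$ is bounded below on $\Omega$.

Fix a small $\kappa>0$. Suppose that, for some large $N$, there are unit vectors $v\in E^s_q$ and $w\in E^u_q$ with $\|Df^Nv\|\geq\frac12\|Df^Nw\|$. Perturb as follows: first send $w$ to $w+\kappa v$ by a shear, and then at each step multiply the $E^s$-component by $1+\kappa$. By the angle bound, these perturbations have size $O(\kappa)$. The image of $w$ is $Df^Nw+\kappa(1+\kappa)^NDf^Nv$, which a last small rotation sends into $E^s$. This is a contradiction.

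So the splitting is dominated on $\Omega$. A dominated splitting extends continuously to the closure~\cite[Appendix~B]{BDV}, and therefore $M$ carries a continuous plane field.\qed

\section{Proof of Proposition~\ref{p.main}}\label{s.main}

\subsection{Spreading an isotopy along the orbits}

\begin{lemma}\label{l.spread}
Let $V$ be wandering for $g$. Let $(\psi_s)_{s\in[0,1]}$ be the isotopy from $\Id$ to $\psi$ generated by $C^1$ fields $Y_s$, piecewise continuous in $s$ and supported in a compact subset of $V$. Assume that
$$\Lambda=\sup_{n\geq0,\ s}\|g^n_*Y_s\|_1<\infty.$$
Then $\psi g\sim g$. More precisely, each of them is a limit of conjugates of the other by diffeomorphisms that equal the identity near $\Fix(g)$, and that are uniformly $C^1$-close to the identity when $\Lambda$ is small. The same holds if the supremum is taken over $n\leq0$.
\end{lemma}

\begin{proof}
Fix $N\geq1$. For $0\leq n<N$, define on $g^n(V)$
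$$h_N=g^n\,\psi_{(n+1)/N}\,\psi^{-1}\,g^{-n},\qquad e_N=g^n\,\psi_{(n+1)/N}\,\psi_{n/N}^{-1}\,g^{-n},$$
and extend both maps by the identity. Checking on $g^{-1}(V)$, on each $g^n(V)$ with $0\leq n<N$, and elsewhere, one finds
$$h_N\circ(\psi g)\circ h_N^{-1}=e_N\circ g.$$
On $g^n(V)$, the map $e_N$ is obtained by integrating $g^n_*Y_s$ during a time $1/N$. So $e_N\to\Id$ in the $C^1$-topology. Likewise $h_N$ is obtained by integrating that field during a time at most $1$, so it is close to the identity when $\Lambda$ is small.

The set $V$ is wandering for $\psi g$, and $(\psi g)^n=g^n$ on $V$ for $n\geq0$. So we may exchange the roles of $g$ and $\psi g$ by reversing the isotopy.

If the bound holds for $n\leq0$, apply the above to $g^{-1}$ and $\psi^{-1}$. Taking inverses gives $g\psi\sim g$, and $\psi g$ is conjugate to $g\psi$ by $\psi$.
\end{proof}

\begin{lemma}\label{l.local}
Let $V$ be wandering for $g$, and let $K\subset V$ be a compact set on which $g$ is flexible. Let $\cV$ be a $C^1$-neighbourhood of $\Id$. If $\psi$ is supported in $K$ and is $C^1$-close enough to $\Id$, then each of $g$ and $\psi g$ is a limit of conjugates of the other by elements of $\cV$ that equal the identity near $\Fix(g)$.
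\end{lemma}

\begin{proof}
Choose backward bounded fields $Y_1,\dots,Y_j$ and forward bounded fields $Y_{j+1},\dots,Y_k$ that together span $TM$ near $K$. Let $\varphi_i^t$ be their flows, and put
$$\Theta(p,\tau)=\varphi_k^{\tau_k}\circ\dots\circ\varphi_1^{\tau_1}(p),\qquad\tau\in\RR^k.$$
Choose linear maps $B_p\colon T_pM\to\RR^k$, smooth in $p$ near $K$, such that $D_\tau\Theta(p,0)B_p$ is invertible. Then $(p,v)\mapsto(p,\Theta(p,B_pv))$ is a $C^1$-diffeomorphism from a neighbourhood of the zero section over $K$ onto its image. So $\psi(p)=\Theta(p,\tau(p))$ for a $C^1$-small map $\tau$ supported in $K$.

Put $\Psi_{i,s}(p)=\Theta(p,\tau_1(p),\dots,\tau_{i-1}(p),s\tau_i(p),0,\dots,0)$ for $s\in[0,1]$. These are diffeomorphisms close to $\Id$ and supported in $K$. The isotopy $s\mapsto\Psi_{i,s}$ is generated by the field $(\tau_i\circ\Psi_{i,s}^{-1})\,Y_i$.

Hence $\psi=\psi^+\psi^-$, where $\psi^-=\Psi_{j,1}$ and $\psi^+$ satisfy the backward and the forward hypothesis of Lemma~\ref{l.spread} respectively, with $\Lambda=O(\|\tau\|_1)$. Apply that lemma to $g$ and $\psi^-$, and then to $\psi^-g$ and $\psi^+$. The second application is allowed because $\psi^-g$ and $g$ have the same positive iterates on $V$.
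\end{proof}

\subsection{Fragmentation}\label{s.frag}
A path of diffeomorphisms is \emph{elementary} if it has the form $(\psi_sg)_{s\in[0,1]}$, where $\psi_0=\Id$ and the $\psi_s$ are supported in a compact subset of a wandering open set of $g$. By Lemma~\ref{l.local}, the class for $\sim$ is locally constant along an elementary path in $\cG$, hence constant.

So it suffices to join $g_t$ to $g_{t'}$ by finitely many elementary paths in $\cG$, when $t'$ is close to a given $t$. The map $\psi=g_{t'}g_t^{-1}$ is close to $\Id$, and is supported in a compact set $K\subset M\setminus F$ that does not depend on $t'$. Cover $K$ by small open sets $V_1,\dots,V_k$, with closures disjoint from $F$, that are wandering for all diffeomorphisms close to $g_t$. Take smooth functions $\chi_j\geq 0$, compactly supported in $V_j$, whose sum is $1$ on $K$. Put
$$\psi_{j,s}(p)=\exp_p\Bigl((\chi_1+\dots+\chi_{j-1}+s\chi_j)(p)\,\exp_p^{-1}\psi(p)\Bigr).$$
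For $t'$ close to $t$, the paths $s\mapsto\psi_{j,s}\,g_t$, $1\leq j\leq k$, are elementary, lie in $\cG$, and lead from $g_t$ to $g_{t'}$. This proves Proposition~\ref{p.main}.\qed

\section{Examples of local density}\label{s.examples}

\subsection{Transverse strong foliations}
Let $U$ be an open set with $f(\overline U)\subset U$. It defines an attractor $A=\bigcap_{n\geq0} f^n(U)$ and a repeller $R=\bigcap_{n\geq0} f^{-n}(M\setminus U)$. We consider the following conditions.
\begin{itemize}
\item[(H1)] The chain recurrent set of $f$ consists of finitely many hyperbolic fixed points.
\item[(H2)] There is a dominated splitting $E^s\oplus E^c$ over $A$ with $\dim E^s=2$. At each fixed point in $A$, the eigenvalues on $E^s$ are non-real, with modulus $\lambda<1$, and $\lambda\mu_+<\mu_-$, where $\mu_-\leq\mu_+$ are the extreme moduli on $E^c$. The same holds for $f^{-1}$ over $R$, with a bundle $E^u$.
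\end{itemize}
By the usual cone field argument, $E^s$ then extends uniquely to a continuous invariant plane field on $M\setminus R$, and $E^u$ to one on $M\setminus A$. Both depend continuously on $f$ on compact sets.
\begin{itemize}
\item[(H3)] $E^s+E^u=TM$ on $M\setminus(A\cup R)$.
\end{itemize}
These three conditions define a $C^1$-open set, since (H3) need only be checked on the compact set $\overline U\setminus f(U)$.

\begin{lemma}\label{l.strong}
Let $g$ be a $C^\infty$ diffeomorphism satisfying (H1) and (H2). Then $E^s$ is $C^1$. For each compact set $K\subset M\setminus R$ there is $C>0$ such that, for any $p\in K$, any $n\geq 0$ and any $C^1$ field $Y$ tangent to $E^s$ near $p$,
\begin{equation}\label{e.jet}
\bigl(|g^n_*Y|+|\nabla g^n_*Y|\bigr)(g^np)\leq C\bigl(|Y|+|\nabla Y|\bigr)(p).
\end{equation}
The same holds for $E^u$ and $g^{-1}$. In particular, if (H3) holds then $g$ is flexible on $M\setminus(A\cup R)$.
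\end{lemma}

\begin{proof}
By (H1), orbits spend a uniformly bounded time outside any neighbourhood of $\Fix(g)$. With hyperbolicity, this gives
\begin{equation}\label{e.sum}
\sup_{p\in M}\ \sum_{n\in\ZZ}\dist(g^np,\Fix(g))<\infty.
\end{equation}
With (H2), it also gives an integer $n\geq1$ such that
$$\|Dg^n|_{E^s}\|\cdot\|Dg^n\|<\conorm\bigl(Dg^n|_{TM/E^s}\bigr)$$
at every point of $A$, hence of a compact trapping neighbourhood of $A$. By the $C^r$-section theorem~\cite[\S3]{HPS}, this inequality implies that $E^s$ is $C^1$ on that neighbourhood. By invariance it is $C^1$ on $M\setminus R$.

We may enlarge $K$ so that $g(K)\subset K$. For $p\in K$, put $p_k=g^kp$ and $a_n(p)=\|Dg^n|_{E^s_p}\|$. These numbers decay exponentially, uniformly on $K$. Choose a smooth metric for which $Dg|_{E^s}$ is conformal at the fixed points in $A$. The function $\log\bigl(\|Dg|_{E^s}\|/\conorm(Dg|_{E^s})\bigr)$ is Lipschitz on $K$ and vanishes at those points. So \eqref{e.sum} gives
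\begin{equation}\label{e.qc}
\conorm(Dg^n|_{E^s_p})\geq a_n(p)/C.
\end{equation}
Domination gives $\kappa<1$ with $a_n(p)\leq C\kappa^n\,\conorm(Dg^n|_{T_pM/E^s_p})$. Write $Dg^n(p)$ in block triangular form relative to $E^s\oplus(E^s)^\perp$. By \eqref{e.qc}, the off-diagonal block of its inverse has norm at most
$$C\sum_{k<n}\frac{1}{a_k(p)}\cdot\frac{\kappa^{n-k}}{a_{n-k}(p_k)}\leq \frac{C'}{a_n(p)}.$$
The diagonal blocks satisfy the same bound. Hence, for a larger constant $C$,
\begin{equation}\label{e.inverse}
\|Dg^n(p)^{-1}\|\leq C/a_n(p).
\end{equation}

Let $L=Dg\circ\Pi$, where $\Pi$ is the orthogonal projection on $E^s$. This is a $C^1$ bundle map, and $g^n_*Y(p_n)=L(p_{n-1})\cdots L(p_0)\,Y(p_0)$. Differentiate with respect to $p_n$. By \eqref{e.inverse}, the term where $Y$ is differentiated is at most $C|\nabla Y(p)|$. The term where $L(p_k)$ is differentiated is at most
$$C\,a_{n-k-1}(p_{k+1})\,\|Dg^{n-k}(p_k)^{-1}\|\,a_k(p)\,|Y(p)|\leq C'a_k(p)\,|Y(p)|.$$
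Summing over $k$ gives \eqref{e.jet}.
\end{proof}

In our examples, $f$ is the time-one map of a smooth field $X$, and the eigenvalues of $DX$ at its zeros have imaginary parts in $(-\pi,\pi)$. We fix charts around these zeros and make the following reduction.

\begin{lemma}\label{l.model}
Let $f$ be as above and satisfy (H1). If $g_1$ is $C^1$-close to $f$ and affine near its fixed points, then there is $g_0\in\cE(M)$, close to $f$, that coincides with $g_1$ near those points.
\end{lemma}

\begin{proof}
The exponential map is a local diffeomorphism at the matrix $DX(p)$, for each zero $p$. So the germ of $g_1$ at the continuation of $p$ is the time-one map of an affine field close to the $1$-jet of $X$ at $p$. Paste these affine fields into $X$ with bump functions.
\end{proof}

Smooth diffeomorphisms $g_1$ of this kind are dense near $f$. Geodesic interpolation between $g_0(p)$ and $g_1(p)$ gives a path from $g_0$ to $g_1$ that stays close to $f$ and is constant near the fixed points.

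\subsection{Flexibility in dimension three}

\begin{lemma}\label{l.separatrix}
Let $d=3$. Let $g$ be a smooth Morse--Smale diffeomorphism that satisfies (H1)--(H3) and is affine near its fixed points. Then $g$ is flexible on $M\setminus\Fix(g)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.strong} and by symmetry, it is enough to treat a non-fixed point $q\in A$, and to find a backward bounded field transverse to $E^s_q$. The point $q$ lies on the one-dimensional unstable manifold of a saddle $\sigma\in A$. Near $\sigma$ take coordinates $(x,y)\in\CC\times\RR$ in which
$$g(x,y)=(\lambda x,\mu y)\quad\text{for }|x|,|y|\leq1,\qquad|\lambda|<1<|\mu|.$$
As $g$ is Morse--Smale, $W^s(\sigma)\setminus\{\sigma\}$ is disjoint from $A\cup R$. It is tangent to $E^s$, hence transverse to $E^u$. So for small $\epsilon$ the compact set
$$N=\{|\lambda|^3\leq|x|\leq1,\ |y|\leq\epsilon\}$$
is disjoint from $A\cup R$, and carries a $C^1$ field $\partial_y+e$ tangent to $E^u$, where $e$ takes values in $\CC\times\{0\}$.

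Let $\chi(x)$ be smooth and supported in $\{|\lambda|^2<|x|<1\}$, with $\sum_{n\in\ZZ}\chi(\lambda^{-n}x)=1$ for $x\neq0$. On $D=\{|x|<|\lambda|^2,\ |y|<\epsilon\}$ put
$$Y=\partial_y+\sum_{n\geq1}\mu^{-n}\lambda^n\,(\chi e)(\lambda^{-n}x,\mu^{-n}y).$$
The $n$-th term has $C^1$-norm $O(|\mu|^{-n})$, so $Y$ has finite $C^1$-norm. We have $Y=\partial_y$ on $\{x=0\}$. Elsewhere $Y$ is a linear combination of the fields $g^n_*(\partial_y+e)$, so it is tangent to $E^u$. Moreover $Dg\cdot Y(p)=\mu Y(gp)$ whenever $p$ and $gp$ lie in $D$.

Replacing $q$ by an iterate, assume that $q\in D$. Let $\beta$ be a $C^1$ function compactly supported in $D$, and let $p\in\supp\beta$. As long as the backward orbit of $p$ stays in $D$, we have
$$g^{-n}_*(\beta Y)=\mu^{-n}(\beta\circ g^n)\,Y\quad\text{near }g^{-n}p.$$
The $1$-jet of this field is bounded by $C\|\beta\|_1$, since $\|Dg^n\|=|\mu|^n$ there. If the backward orbit leaves $D$, its last point before leaving lies in $N$, and the field is tangent to $E^u$ near that point. Then \eqref{e.jet}, for $g^{-1}$ and $K=N$, bounds all further iterates. So the product of $Y$ with a bump function at $q$ is backward bounded.
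\end{proof}

\subsection{Proof of Theorem~\ref{t.three}}
We will prove the following.

\begin{proposition}\label{p.exist}
Every closed $3$-manifold carries a smooth Morse--Smale vector field whose time-one map satisfies (H1)--(H3), and whose eigenvalues at the zeros have imaginary parts in $\{-1,0,1\}$.
\end{proposition}

Theorem~\ref{t.three} follows. Indeed, let $f$ be this time-one map, and let $g_1$ be smooth, close to $f$, and affine near its fixed points. By Lemma~\ref{l.separatrix}, Proposition~\ref{p.main} applies to the path from $g_0$ to $g_1$ given after Lemma~\ref{l.model}. By \eqref{e.saturated}, $g_1\in\overline{\cE(M)}$. Hence $\overline{\cE(M)}$ contains a neighbourhood of $f$.

\begin{proof}[Proof of Proposition~\ref{p.exist}]
We first draw on a Heegaard surface the traces of the strong invariant manifolds. We then obtain transversality by a change of speed.

\medskip
\noindent\emph{Step 1: a triangulation.}
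There is a triangulation of $M$, with a triangle $t(v)\ni v$ for each vertex $v$, such that each tetrahedron $T$ has at most two vertices $v$ with $t(v)\subset T$.

To see this, start with any simplicial triangulation. Every vertex lies in at least four tetrahedra, and every tetrahedron has four vertices. By Hall's marriage theorem we can choose pairwise distinct tetrahedra $T(v)\ni v$. Subdivide each $T(v)$ by coning from a new interior vertex $v'$, and let $t(v)=t(v')$ be a triangle containing $v$ and $v'$. The two tetrahedra that contain this triangle lie in $T(v)$, which gives the property.

\medskip
\noindent\emph{Step 2: four families of curves.}
Let $\Sigma$ be the boundary of a regular neighbourhood of the $1$-skeleton. Let $\alpha\subset\Sigma$ be the union of the circles cut out by the triangles, and let $\beta$ be the union of the meridians of the edges. For each tetrahedron $T$, the four-holed sphere $\Sigma\cap T$ is cut by $\beta$ into four hexagons $H(v,T)$, one for each vertex $v$ of $T$. Any two of them share a side in $\beta$. If $T\cap T'$ is a triangle containing $v$, then $H(v,T)$ and $H(v,T')$ share a side in $\alpha$.

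For each vertex $v$, write $t(v)=T\cap T'$, and let $\delta_v$ be a small circle around the midpoint of the common side of $H(v,T)$ and $H(v,T')$. By Step 1, these circles miss two, three or four of the hexagons of each tetrahedron $T$. Let $\gamma_T$ be a smooth simple closed curve in the interior of $\Sigma\cap T$, transverse to $\beta$, that crosses each of these remaining hexagons along one arc and misses the others. It exists because the hexagons are pairwise adjacent. If only two remain, it is a small circle around the midpoint of their common side.

Put $\gamma=\bigcup\gamma_T$ and $\delta=\bigcup\delta_v$. Every hexagon contains exactly one arc of $\gamma\cup\delta$. Therefore:
\begin{itemize}
\item[$(*)$] the closure of each component of $\Sigma\setminus(\alpha\cup\beta\cup\gamma\cup\delta)$ is a disc with corners, which has exactly one side in $\gamma\cup\delta$ and at least one other side. The other sides lie in $\alpha\cup\beta$.
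\end{itemize}
At every corner, a curve of $\alpha\cup\gamma$ crosses a curve of $\beta\cup\delta$ transversally.

\medskip
\noindent\emph{Step 3: a vector field.}
Take a gradient-like Morse--Smale field for the handle decomposition given by the triangulation. It has a sink in each tetrahedron, a saddle with two-dimensional stable manifold in each triangle, a saddle with two-dimensional unstable manifold in each edge, and a source at each vertex. The attractor $A$ is the dual $1$-skeleton, the repeller $R$ is the $1$-skeleton, and every other orbit crosses $\Sigma$ once, transversally. The two-dimensional stable manifolds meet $\Sigma$ along $\alpha$, and the two-dimensional unstable manifolds meet it along $\beta$.

Near a saddle in $A$ the field is $(-x,y)$, in a chart with values in $\CC\times\RR$. Adding a cut-off rotation, we make it equal to $((-1+i)x,y)$ near the saddle. This does not change its invariant manifolds.

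Let $B$ be a small ball around the sink of $T$, with boundary transverse to the field. The orbits through $\gamma_T$ cross $\partial B$ along a simple closed curve disjoint from $A$. Identify $B$ with the unit ball of $\CC\times\RR$ so that this curve is the equator $\{y=0\}$ and the field is radial near $\partial B$. Inside $B$, replace the field by an interpolation between the radial field and $((-2+i)x,-y)$, equal to the latter near $0$. Both fields point inwards and are tangent to $\{y=0\}$. So the strong stable manifold of the sink now meets $\Sigma$ along $\gamma_T$, and contains no unstable separatrix.

Make the symmetric changes along $R$, using the curves $\delta_v$. Call $X$ the resulting field, and $X^t$ its flow. Its time-one map satisfies (H1).

Extend the coordinate $y$ from a small neighbourhood of each sink to its basin by the rule $y\circ X^t=e^{-t}y$. The plane field $\ker dy$ is transverse to the separatrices, since $y\neq0$ on them. Along a separatrix it therefore tends, in the past, to the stable plane of the saddle. The tangent line of the separatrix tends, in the future, to the $y$-axis of the sink. This gives a continuous invariant splitting over $A$. It is dominated at the fixed points, hence over $A$ by (H1). So (H2) holds over $A$, and likewise over $R$. On the basins of the sinks $E^s=\ker dy$. On the basins of the sources $E^u=\ker dz$, where $z$ is the corresponding function with $z\circ X^t=e^tz$.

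\medskip
\noindent\emph{Step 4: transversality.}
Identify $M\setminus(A\cup R)$ with $\Sigma\times\RR$ so that $X=\partial_t$. Put $u=\log|y|$ on $\Sigma\setminus(\alpha\cup\gamma)$ and $u'=\log|z|$ on $\Sigma\setminus(\beta\cup\delta)$. Above these sets,
$$E^s=\ker(du-dt),\qquad E^u=\ker(du'+dt).$$
Along $(\alpha\cup\gamma)\times\RR$ the field $E^s$ is tangent to that surface, and along $(\beta\cup\delta)\times\RR$ the same is true of $E^u$. So $E^s\neq E^u$ above all four families of curves. Elsewhere, $E^s=E^u$ exactly above the critical points of $w=u+u'$.

The function $u$ tends to $-\infty$ at $\gamma$. It tends to $+\infty$ at $\alpha$, because orbits near $\alpha$ take a long time to reach the neighbourhood of the sink, and arrive close to a separatrix, where $y\neq0$. By continuity of $E^s$, near $\alpha\cup\gamma$ we have $|du|\to\infty$, and $\ker du$ tends to the tangent line of the curve. The same holds for $u'$, which tends to $-\infty$ at $\delta$ and to $+\infty$ at $\beta$.

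Let $\Delta$ be one of the components in $(*)$. Identify its closure with a region $\{0\leq s\leq1,\ 0\leq r\leq k(s)\}$, where $k$ is concave and piecewise smooth, $k(0)=k(1)=0$, and $\{r=0\}$ is the side in $\gamma\cup\delta$. The field $\partial_r$ is transverse to all the sides, corners included. By the previous paragraph, $\partial_rw\to+\infty$ at $\partial\Delta$. Moreover $w$ goes from $-\infty$ to $+\infty$ along each vertical segment.

Choose a smooth $\rho\geq0$, compactly supported in $\Delta$, such that $P=\partial_rw+\rho>0$. Then $\int P\,dr=\infty$ on each vertical segment. Let $\chi\colon\Delta\to[0,1]$ be smooth, compactly supported, and equal to $1$ on a large enough compact set. The function
$$c(s)=\int\rho\,dr\Big/\int\chi P\,dr,$$
taken to be $0$ where the numerator vanishes, is then smooth and less than $1$. The function $h(s,r)=\int_0^r(\rho-c\chi P)$ is smooth and compactly supported in $\Delta$, and
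$$\partial_r(w+h)=(1-c\chi)P>0.$$
Doing this in every component gives a smooth $h\colon\Sigma\to\RR$ such that $w+h$ has no critical point.

Finally, multiply $X$ by a positive function equal to $1$ outside $\Sigma\times(1,2)$, so that the orbit of each $p\in\Sigma$ is delayed by $h(p)+C$, for a large constant $C$. This keeps (H1), (H2), the four families of curves and $u'$. It replaces $u$ by $u+h+C$. The new field satisfies (H3).
\end{proof}

\subsection{Proof of Theorem~\ref{t.four}}\label{s.four}
Here $A$ and $R$ will be tori. We will treat the dynamics on these tori separately.

\medskip
\noindent\emph{Step 1: the example.}
On $\TT^2=(\RR/2\pi\ZZ)^2$ consider the fields
$$(-\sin\theta_1,\ -\sin\theta_2)\qquad\text{and}\qquad(\tfrac12-\sin\theta'_1,\ \tfrac12-\sin\theta'_2).$$
They are Morse--Smale, have no closed orbit, and their derivatives at the sink and the source are homotheties. Let $v$ and $v'$ be small perturbations of them, with non-real eigenvalues at the sink and the source. On two copies of $\TT^2\times\CC$ take the fields
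$$\bigl(v(\theta),(-10+i)x\bigr)\qquad\text{and}\qquad\bigl(v'(\theta'),(10+i)x'\bigr).$$
Glue the cross-section $\Sigma=\{|x|=1\}$ to $\{|x'|=1\}$ by
$$\theta'_1=\theta_1,\qquad\theta'_2=\arg x,\qquad\arg x'=\theta_2,$$
and extend this gluing along the orbits. We get a smooth field $X$ on $M=S^1\times S^3$. Its time-one map $f$ satisfies (H1) and (H2), with $A=\{x=0\}$, $R=\{x'=0\}$, $E^s=\ker d\theta$ and $E^u=\ker d\theta'$.

The map $(\theta,\theta')$ sends $\Sigma$ diffeomorphically onto the hypersurface $\{\theta'_1=\theta_1\}$ of $\TT^2\times\TT^2$. On $\Sigma$, the derivative of $\theta'_1-\theta_1$ along $X$ is close to $\frac12$. So $(\theta,\theta')$ is a local diffeomorphism along $\Sigma$, and (H3) holds.

\medskip
\noindent\emph{Step 2: reduction to skew products.}
Let $\cS$ be the set of smooth diffeomorphisms $g$ close to $f$ that preserve $A$ and $R$, and satisfy $\theta\circ g=g_A\circ\theta$ near $A$ and $\theta'\circ g=g_R\circ\theta'$ near $R$. Here $g_A$ and $g_R$ are the restrictions of $g$ to $A$ and $R$, which we call its \emph{bases}. For $g\in\cS$ we have $E^s=\ker d\theta$ near $A$, and $E^u=\ker d\theta'$ near $R$.

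Let $g$ be any smooth diffeomorphism close to $f$. By the persistence of normally hyperbolic manifolds~\cite[Theorem~4.1]{HPS}, its attractor and its repeller are tori $C^1$-close to $A$ and $R$. Its strong bundles are $C^1$ by Lemma~\ref{l.strong}, and they are $C^0$-close to those of $f$. After a conjugacy $C^1$-close to the identity, we may thus assume that the tori are $A$ and $R$, and that the strong bundles along them are $\ker d\theta$ and $\ker d\theta'$.

Then $g$ has along $A$ the $1$-jet of $(\theta,x)\mapsto(g_A(\theta),L(\theta)x)$, with $L$ continuous. Smoothing $L$ and $g_A$, and cutting off in a thin neighbourhood of $A$, we approximate $g$ by maps that have exactly this form near $A$, with a base that is affine near its fixed points and with $L$ constant near them. We do the same near $R$, and smooth the map elsewhere. It is enough to prove that each resulting $g_1\in\cS$ lies in $\overline{\cE(M)}$.

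The map $g_0\in\cE(M)$ of Lemma~\ref{l.model} can be taken in $\cS$. Indeed, the pasting can be done separately on $v$ and on the matrix acting on $x$, with bump functions of $\theta$ alone near $A$, and likewise near $R$. All diffeomorphisms in the next step have the germs of $g_0$ and $g_1$ at their fixed points.

\medskip
\noindent\emph{Step 3: the equivalence $g_0\sim g_1$.}

\begin{claim}\label{cl.fibre}
Two elements of $\cS$ that are close enough to $f$ and have the same bases are equivalent.
\end{claim}

\begin{proof}
Use a metric that is the flat product metric near $A$ and $R$. Join the two maps by geodesic interpolation, and fragment this path as in Section~\ref{s.frag}. All the maps obtained lie in $\cS$ and have the same bases. They satisfy the two skew product identities on fixed neighbourhoods of $A$ and $R$. If the sets $V_j$ are small enough, each elementary path $(\psi_sg)$ is of one of three types.
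\begin{itemize}
\item It is supported outside $A\cup R$. Then Lemmas~\ref{l.strong} and~\ref{l.local} apply at each parameter.
\item It is supported near $A$, and $\theta\circ\psi_s=\theta$. Its generator is tangent to $E^s$, so Lemma~\ref{l.spread} applies by \eqref{e.jet}.
\item It is supported near $R$, and $\theta'\circ\psi_s=\theta'$. This case is symmetric.
\end{itemize}
In each case the two ends of the path are equivalent.
\end{proof}

For a diffeomorphism $k$ of $A$ close to the identity, define a diffeomorphism of $M$ by
$$\widehat k(\theta,x)=\bigl(\theta+\chi(x)(k(\theta)-\theta),\,x\bigr),$$
where $\chi$ is a fixed bump function equal to $1$ near $0$. Let $a_0$ and $a_1$ be the restrictions of $g_0$ and $g_1$ to $A$. If $a$ is smooth, close to $a_0$, and equal to it near its fixed points, put $G_a=\widehat{a\,a_0^{-1}}\circ g_0$. This is an element of $\cS$ with base $a$ on $A$, and it depends continuously on $a$.

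\begin{claim}\label{cl.base}
We have $G_{a_0}\sim G_{a_1}$.
\end{claim}

\begin{proof}
Each $a$ as above is flexible at every non-fixed point of $A$. Indeed, it has no saddle connection, so such a point lies in the basin of the sink or of the source. Near these two fixed points $a$ is a similarity in suitable linear coordinates. So every $C^1$ field with small support in the corresponding basin is forward bounded or backward bounded.

Join $a_0$ to $a_1$ by elementary paths on $A$, as in Section~\ref{s.frag}. Fix a point of one of these paths, and take a second one close enough to it. Call them $a$ and $a'$, in either order. By Lemma~\ref{l.local}, $a'$ is the limit of a sequence $b_N=h_N\,a\,h_N^{-1}$, where the $h_N$ are close to the identity and equal to it near the fixed points. By approximation, we may take the $h_N$ smooth.

The maps $\widehat h_N\,G_a\,\widehat h_N^{-1}$ and $G_{b_N}$ lie in $\cS$ and have the same bases. By Claim~\ref{cl.fibre}, $G_a\sim G_{b_N}$. As $G_{b_N}\to G_{a'}$, the map $G_{a'}$ lies in the closure of the conjugacy class of $G_a$. Exchanging $a$ and $a'$ gives $G_a\sim G_{a'}$. So the class of $G_a$ is locally constant along the paths.
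\end{proof}

Now $G_{a_0}=g_0$. After Claim~\ref{cl.base}, and the same argument on $R$, we find that $g_0$ is equivalent to an element of $\cS$ with the same bases as $g_1$. By Claim~\ref{cl.fibre}, $g_0\sim g_1$. By \eqref{e.saturated}, $g_1\in\overline{\cE(M)}$.\qed

\subsection{Proof of Corollary~\ref{c.central}}
Let $f$ be the example built for Theorem~\ref{t.three} or~\ref{t.four}, and let $q$ be a point that is not fixed by $f$. For small $\epsilon$, the ball $B(q,3\epsilon)$ is wandering for all $g$ in an open neighbourhood $\cU$ of $f$ in which $\cE(M)$ is dense.

Let $g=\varphi^1\in\cU\cap\cE(M)$. Since $g(q)\notin B(q,3\epsilon)$, there is $t$ with $\dist(\varphi^tq,q)=\frac32\epsilon$. For each $n\in\ZZ$, the map $\varphi^t\circ g^n$ sends $g^{-n}q$ to $\varphi^tq$, and these two points are at distance at least $\frac32\epsilon$. As $\varphi^t$ commutes with $g$, we get $g\notin\cO_\epsilon$. So the complement of $\cO_\epsilon$ is dense in $\cU$.\qed

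\section{Further remarks}

The proof of Theorem~\ref{t.three} gives more than the density of time-one maps. Near the example, two smooth diffeomorphisms that have the same affine germs at their fixed points have conjugacy classes with the same closure. So finitely many parameters determine this closure.

In dimension $4$, the proof of Theorem~\ref{t.high} gives more than a plane field. If $\cE^*(M)$ is dense in some open set, then $M$ carries a Morse--Smale diffeomorphism with a global dominated splitting into two plane fields. We do not know which $4$-manifolds carry one, nor whether this condition is sufficient.

\end{document}
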